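\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rC}{{\rm C}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A direct construction of stratified water waves]{A direct construction of stratified periodic water waves with integrable density gradients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
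Escher, Knopf, Lienstromberg, and Matioc have shown that symmetric periodic capillary-gravity waves with real-analytic streamlines bifurcate from a stratified laminar flow when the density gradient and the Bernoulli function belong to $L_r$, $r>1$. We give a short proof of their theorem. The height function is sought in a Wiener space of functions that are analytic along the streamlines. This reduces the linear theory to one $L_1$-estimate for an ordinary differential equation and a variational formula for the dispersion relation. No Schauder estimates or regularity theorems are used. The proof also covers the case $r=1$, and it shows that the dispersion relation has exactly one root.
\end{abstract}

\maketitle

\section{Introduction}

The density of sea water depends on temperature and salinity, and most of its variation often takes place across thin layers. It is therefore of interest to construct traveling waves for which the density is continuous while its gradient is unbounded. The existence theory for periodic stratified waves goes back to Dubreil-Jacotin \cite{DJ37}. For regular densities, Walsh \cite{Wal09,Wal14} obtained gravity and capillary-gravity waves by bifurcation methods, flows with stagnation points were found in \cite{EMM11,HM13}, and Kozlov \cite{Ko26} has recently constructed branches of gravity waves of variable period. Rough data were treated by Constantin and Strauss \cite{CS11} by means of a weak formulation in H\"older spaces. This approach was developed further in \cite{MM14,CM14} for homogeneous flows with surface tension and in \cite{CW16} for stratified gravity waves.

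The result that concerns us is the main theorem of Escher, Knopf, Lienstromberg, and Matioc \cite[Theorem~2.3]{EKLM}. It provides a local curve of capillary-gravity waves of prescribed mean depth when the density gradient and the Bernoulli function are in $L_r$, $r\in(1,\infty)$. We know of no proof other than the original one. There, a laminar flow is found by shooting, and a weak formulation is shown to be of Fredholm type by Schauder theory. The critical wavelength is located by studying the sign, the asymptotics, and the derivatives of a Wronskian. The weak solutions are then upgraded with an a priori analyticity theorem in the spirit of \cite{CE11,MM14}, and a further elliptic estimate gives the monotonicity of the profiles.

In this paper we solve the strong form of the equations directly. We measure each Fourier mode of the height function in $L_1$-based norms in the vertical variable and sum over the modes with an exponential weight. The nonlinear problem is then analytic by Banach algebra arguments, and the linear problem decouples into ordinary differential equations, for which a uniform $L_1$-estimate follows by integrating between zeros of the solution. The dispersion function is a maximum of affine functions of the squared wave number. This one observation yields the critical wavelength, the bound needed for all higher modes, and the transversality condition. Analyticity of the streamlines is part of the definition of the space, and the $L_r$-regularity is read off from the equation.

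Several of these ideas have been used before. Danielski and Shnirelman \cite{DS24} solve the height function equation for homogeneous flows in a fixed channel in spaces of partially analytic functions, modeled on $H^m$ with $m>3$. Stokes waves are obtained by bifurcation in spaces of analytic functions in \cite{BMV22}. Wiener--Sobolev spaces on a strip, close to ours, are used for the Muskat problem in \cite{GGS19}. Our $L_1$-estimate is the one-dimensional case of a classical inequality, cf.\ \cite{BS73}. Variational methods for the linearized water wave problem appear in \cite{CS04}, and the indefinite form caused by surface tension in \cite{W06,Wal14}. The dispersion function is defined as in \cite{KK12,Ko26}, and concavity in the squared wave number is exploited for shear flows in \cite{LZ23}. From \cite{EKLM} we take the formulation of the problem, the use of the wavelength as parameter, and the ideas behind the bounds \eqref{a0} and \eqref{coer}. We prove everything that we need from these works. Apart from textbook facts, the only result that we quote is the Crandall--Rabinowitz theorem.

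Section~\ref{S2} contains the equations, the main result, and the passage from the height function to the physical variables. In Section~\ref{S3} we construct the laminar flow and introduce the function spaces. Section~\ref{S4} is devoted to the linearized problem and ends with the proof of the main result.

\section{The governing equations and the main result}\label{S2}

Let the gravitational acceleration $g$, the surface tension coefficient $\sigma$, and the mean depth $d$ be positive constants. In a frame moving with the wave speed $c$, the fluid occupies the domain $\Omega_\eta:=\{(x,y):-d<y<\eta(x)\}$. The velocity $(u,v)$, the pressure $P$, the density $\rho$, and the profile $\eta$ are $\lambda$-periodic in $x$ and satisfy
\begin{equation}\label{Euler}
\left\{
\begin{aligned}
\rho(u-c)u_x+\rho vu_y&=-P_x&&\text{in $\Omega_\eta$},\\
\rho(u-c)v_x+\rho vv_y&=-P_y-g\rho&&\text{in $\Omega_\eta$},\\
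(u-c)\rho_x+v\rho_y&=0&&\text{in $\Omega_\eta$},\\
u_x+v_y&=0&&\text{in $\Omega_\eta$},\\
P&=-\sigma\eta''(1+\eta'^2)^{-3/2}&&\text{on $y=\eta(x)$},\\
v&=(u-c)\eta'&&\text{on $y=\eta(x)$},\\
v&=0&&\text{on $y=-d$},
\end{aligned}
\right.
\end{equation}
together with
\begin{equation}\label{side}
\int_0^\lambda\eta\,dx=0,\qquad \inf_{\Omega_\eta}\rho>0,\qquad \sup_{\Omega_\eta}(u-c)<0.
\end{equation}
Let $r\in[1,\infty)$ and $\alpha:=(r-1)/r$. As in \cite{EKLM}, a solution is called \emph{strong} if
\[
u-c,\,v,\,P,\,\rho\in W^1_r(\Omega_\eta)\cap\rC^\alpha(\ov\Omega_\eta)\qquad\text{and}\qquad\eta\in W^2_r(\R).
\]
Functions of the horizontal variable are always periodic, and their norms are taken over one period.

Fix $p_0<0$, put $I:=(p_0,0)$ and $\Omega:=\R\times I$, and write $\|\cdot\|_r$ for the norm of $L_r(I)$. The stream function $\psi$ is determined by $\nabla\psi=\sqrt\rho\,(-v,u-c)$ and $\psi=0$ on the surface. Its level sets are the streamlines. A solution has \emph{streamline density} $\ov\rho:I\to\R$ and \emph{Bernoulli function} $\beta:I\to\R$ if $\psi=-p_0$ on the bed and, for some constant $Q$,
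\begin{equation}\label{data}
\rho=\ov\rho(-\psi),\qquad E:=P+\rho\frac{(u-c)^2+v^2}{2}+g\rho y=\frac Q2+\int_{-\psi}^0\beta\,dp.
\end{equation}

\medskip
\noindent{\bf The height function formulation.}
Set $\kappa:=(2\pi/\lambda)^2$ and write the streamline $\psi=-p$ as the graph $y=h(\sqrt\kappa x,p)-d$. Dubreil-Jacotin's formulation asks for a function $h=h(q,p)$, $2\pi$-periodic in $q$, and a constant $Q$ such that
\begin{equation}\label{DJ}
\left\{
\begin{aligned}
\kappa\Big(\frac{h_q}{h_p}\Big)_q-\Big(\frac{1+\kappa h_q^2}{2h_p^2}\Big)_p-g\ov\rho'(h-d)-\beta&=0&&\text{in $\Omega$},\\
\frac{1+\kappa h_q^2}{2h_p^2}+g\ov\rho(0)(h-d)-\frac{\sigma\kappa h_{qq}}{(1+\kappa h_q^2)^{3/2}}&=\frac Q2&&\text{on $p=0$},\\
h&=0&&\text{on $p=p_0$},
\end{aligned}
\right.
\end{equation}
and
\begin{equation}\label{DJside}
\int_0^{2\pi}(h(q,0)-d)\,dq=0,\qquad\min_{\ov\Omega}h_p>0.
\end{equation}
We need only the following direction of the equivalence established in \cite[Theorem~2.1]{EKLM}. It is verified at the end of this section.

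\begin{lemma}\label{L:back}
Let $\kappa>0$, $\beta\in L_r(I)$, and let $\ov\rho\in W^1_r(I)$ be positive on $\ov I$. Assume that $h\in W^2_r(\Omega)\cap\rC^{1+\alpha}(\ov\Omega)$, with $h(\cdot,0)\in\rC^2(\R)$, solves \eqref{DJ}--\eqref{DJside}. Then there is a strong solution to \eqref{Euler}--\eqref{side} with period $2\pi/\sqrt\kappa$, streamline density $\ov\rho$, and Bernoulli function $\beta$ whose streamlines are the graphs $y=h(\sqrt\kappa x,p)-d$, $p\in\ov I$.
\end{lemma}

\noindent{\bf The bifurcation theorem.}
We assume from now on that
\begin{equation}\label{H1}
\ov\rho\in W^1_r(I),\qquad\beta\in L_r(I),\qquad\min_{\ov I}\ov\rho>0,\qquad\ov\rho'\le0.
\end{equation}
With $B(p):=\int_{p_0}^p\beta\,ds$ and $M:=2gd\|\ov\rho'\|_1+2(\max_{\ov I}B-\min_{\ov I}B)$, we also require that
\begin{equation}\label{H2}
M<\frac{p_0^2}{d^2}\qquad\text{and}\qquad\theta:=\frac{g\ov\rho(p_0)|p_0|}{a_0^3}<1,\qquad\text{where }a_0:=\Big(\frac{p_0^2}{d^2}-M\Big)^{1/2}.
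\end{equation}

\begin{thm}\label{MT}
Let $\sigma,\,d,\,-p_0\in(0,\infty)$ and $r\in[1,\infty)$, and assume \eqref{H1} and \eqref{H2}. Then there are $\e>0$ and a curve
\[
\mathcal C=\{(\lambda(s),u(s)-c,v(s),P(s),\rho(s),\eta(s)):|s|<\e\}
\]
of strong solutions to \eqref{Euler}--\eqref{side}, all with streamline density $\ov\rho$ and Bernoulli function $\beta$, such that the following hold.
\begin{itemize}
\item[(i)] The wavelength $\lambda(s)$ is positive and real-analytic in $s$, and $\lambda(s)=\lambda_*+O(s)$ as $s\to0$. Here $\lambda_*:=2\pi/\sqrt{\kappa_*}$, with $\kappa_*$ from Lemma~\ref{L:disp}.
\item[(ii)] The flow at $s=0$ has flat streamlines and is a strong solution for every $\lambda>0$.
\item[(iii)] For $s\ne0$ the minimal period is $\lambda(s)$. The profile has exactly one crest and one trough per period, is symmetric about the crest and trough lines, and is strictly monotone between them.
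\item[(iv)] All streamlines, including the wave profile, are real-analytic graphs.
\end{itemize}
The corresponding height functions form a real-analytic curve in $W^2_r(\Omega)\cap\rC^{1+\alpha}(\ov\Omega)$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] The constant $M$ equals $\mu_*-2\min B$ in the notation of \cite{EKLM}. The hypotheses of \cite[Theorem~2.3]{EKLM} are thus \eqref{H1}, $r>1$, $M<p_0^2/d^2$, and $\theta\le x_*/2$, where $x_*\approx1.9368$ solves $e^x-x=5$. They imply ours. The value of $\lambda_*$ is the same, see Remark~\ref{R:same}. The case $r=1$ was left open in \cite[Remark~2.4]{EKLM}.
\item[(b)] The paper \cite{EKLM} also contains the converse of Lemma~\ref{L:back} and a regularity theorem for arbitrary weak solutions. These separate results are neither used nor reproved here.
\end{itemize}
\end{rem}

\begin{proof}[Proof of Lemma~\ref{L:back}]
After replacing $h(q,p)$ by $h(\sqrt\kappa q,p)$, the function $h$ has period $2\pi/\sqrt\kappa$ and solves \eqref{DJ} with $1$ in place of $\kappa$. Let $\eta:=h(\cdot,0)-d$. Since $\min h_p>0$, the map $\Phi(q,p):=(q,h(q,p)-d)$ is a bi-Lipschitz $\rC^1$-diffeomorphism of $\ov\Omega$ onto $\ov\Omega_\eta$. We identify functions on the two domains by means of $\Phi$. This preserves the class $W^1_r\cap\rC^\alpha$, and
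\[
\p_x=\p_q-\frac{h_q}{h_p}\p_p,\qquad\p_y=\frac1{h_p}\p_p.
\]
Define $\rho:=\ov\rho$ and
\[
u-c=U:=-\frac1{\sqrt{\ov\rho}\,h_p},\qquad v:=Uh_q,\qquad P:=\frac Q2+\int_p^0\beta\,ds-\frac{1+h_q^2}{2h_p^2}-g\ov\rho(h-d).
\]
These functions belong to $W^1_r\cap\rC^\alpha$, because $W^1_r(I)\subset\rC^\alpha(\ov I)$ and because this class is stable under products and under composition with smooth functions. The stream function is $\psi=-p$. The relations \eqref{side} and \eqref{data} and the boundary conditions in \eqref{Euler} follow at once from \eqref{DJ}--\eqref{DJside}.

In the bulk we have $U\p_x+v\p_y=U\p_q$, and this operator annihilates $\rho$ and $E$. In particular, $\eqref{Euler}_3$ holds. Moreover,
\[
u_x+v_y=\frac{(Uh_p)_q}{h_p}=0,\qquad
\rho Uv_q+P_y+g\rho=\frac1{h_p}\Big[\Big(\frac{h_q}{h_p}\Big)_q+P_p+g\ov\rho h_p\Big]=0,
\]
the last equality being $\eqref{DJ}_1$. This proves $\eqref{Euler}_4$ and $\eqref{Euler}_2$. Finally, $\eqref{Euler}_1$ follows from $U<0$ and
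\[
0=UE_q=U(\rho Uu_q+P_x)+v(\rho Uv_q+P_y+g\rho).\qedhere
\]
\end{proof}

\section{An analytic setting for Dubreil-Jacotin's formulation}\label{S3}

Until the proof of Theorem~\ref{MT} we use \eqref{H1} only with $r=1$. The letter $C$ denotes constants that depend only on $g,\sigma,d,p_0,\ov\rho$, and $\beta$.

\medskip
\noindent{\bf The laminar flow.}
A function $H=H(p)$ solves \eqref{DJ}--\eqref{DJside}, for any $\kappa$ and a suitable $Q$, if and only if
\begin{equation}\label{lam}
\Big(\frac1{H'^2}\Big)'=-2[g\ov\rho'(H-d)+\beta],\qquad H(p_0)=0,\qquad H(0)=d,\qquad\min_{\ov I}H'>0.
\end{equation}

\begin{prop}\label{P:lam}
Problem \eqref{lam} has a unique solution $H\in W^2_1(I)$. It satisfies
\begin{equation}\label{a0}
a:=1/H'\in W^1_1(I),\qquad a\ge a_0.
\end{equation}
\end{prop}

\begin{proof}
Let $K:=\{H\in\rC(\ov I):0\le H\le d\}$. Given $H\in K$, let $\Gamma$ be the primitive of $-2[g\ov\rho'(H-d)+\beta]$ with minimum $0$. Then $0\le\Gamma\le M$. The map $\mu\mapsto\int_I(\mu+\Gamma)^{-1/2}dp$ is continuous and strictly decreasing on $(0,\infty)$ and tends to $0$ at infinity. At $\mu=a_0^2$ it is at least $|p_0|(a_0^2+M)^{-1/2}=d$. Hence exactly one positive primitive $A_H=\mu+\Gamma$ satisfies $\int_IA_H^{-1/2}dp=d$, and $A_H\ge a_0^2$. The solutions to \eqref{lam} are precisely the fixed points of
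\[
S:K\to K,\qquad S(H)(p):=\int_{p_0}^pA_H^{-1/2}\,ds.
\]
For $H_1,H_2\in K$, the normalization forces $A_{H_1}-A_{H_2}$ to vanish somewhere. Integrating from such a point gives $\|A_{H_1}-A_{H_2}\|_\infty\le2g\|\ov\rho'\|_1\|H_1-H_2\|_\infty$. Since $\|\ov\rho'\|_1\le\ov\rho(p_0)$, we get
\[
\|S(H_1)-S(H_2)\|_\infty\le\frac{|p_0|}{2a_0^3}\|A_{H_1}-A_{H_2}\|_\infty\le\theta\|H_1-H_2\|_\infty.
\]
Thus $S$ has a unique fixed point $H$, and $a^2=A_H$ gives \eqref{a0}.
\end{proof}

\noindent{\bf The function spaces.}
Let $Z$ be $\mathbb C$ or one of the complex spaces $\rC(\ov I)$, $L_1(I)$. We denote by $\cA(Z)$ the real Banach space of all real-valued functions
\[
f=\sum_{k\in\Z}f_ke^{ikq},\quad f_k\in Z,\qquad\text{with}\qquad\|f\|_{\cA(Z)}:=\sum_{k\in\Z}e^{|k|}\|f_k\|_Z<\infty,
\]
and we abbreviate $\cA:=\cA(\mathbb C)$, $\cA_\infty:=\cA(\rC(\ov I))$, and $\cA_1:=\cA(L_1(I))$. Because $e^{|j+k|}\le e^{|j|}e^{|k|}$, the spaces $\cA$ and $\cA_\infty$ are Banach algebras and multiplication $\cA_\infty\times\cA_1\to\cA_1$ is bounded. Evaluation at any $p\in\ov I$ maps $\cA_\infty$ boundedly into $\cA$. The elements of $\cA$ extend holomorphically to the strip $|{\rm Im}\,q|<1$.

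Let $\X$ be the Banach space of all $w=\sum_kw_k(p)e^{ikq}$ with real coefficients $w_k=w_{-k}\in W^2_1(I)$ such that $w_k(p_0)=0$ for all $k$, $w_0(0)=0$, and
\[
\|w\|_\X:=\sum_{k\in\Z}e^{|k|}|w_k|_k<\infty,\qquad\text{where }|z|_k:=\|z\|_{W^2_1}+k^2\|z\|_1+k^2|z(0)|.
\]
The target space is
\[
\Y:=\{(f,\zeta)\in\cA_1\times\cA:\text{$f$ and $\zeta$ are even in $q$, and $\zeta_0=0$}\}.
\]
Mixed derivatives are controlled by the standard interpolation inequality
\begin{equation}\label{interp}
|k|\,\|z'\|_1\le C(\|z''\|_1+k^2\|z\|_1),\qquad z\in W^2_1(I),\ k\in\Z.
\end{equation}
Indeed, on an interval $J$ of length $l$ the mean value theorem, applied between minimum points of $|z|$ in the two outer thirds of $J$, gives a point where $|z'|\le9l^{-2}\int_J|z|$. Therefore $\int_J|z'|\le9l^{-1}\int_J|z|+l\int_J|z''|$, and \eqref{interp} follows on dividing $I$ into $|k|$ equal parts.

For $w\in\X$ we have $\|w_k\|_\infty\le\|w_k'\|_1$ and $\|w_k'\|_\infty\le C\|w_k\|_{W^2_1}$. Together with \eqref{interp}, this shows that
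\begin{equation}\label{emb}
w,\,w_q,\,w_p\in\cA_\infty,\qquad w_{qq},\,w_{qp},\,w_{pp}\in\cA_1,\qquad w_{qq}(\cdot,0)\in\cA,
\end{equation}
with norms bounded by $C\|w\|_\X$.

\section{Local bifurcation}\label{S4}

We write $h=H+w$ and consider the open set
\[
\cO:=\{(\kappa,w)\in(0,\infty)\times\X:\|aw_p\|_{\cA_\infty}<1,\ \kappa\|w_q\|_{\cA_\infty}^2<1\}.
\]
On $\cO$ we have $h_p=(1+aw_p)/a>0$. Let $\Pi\zeta:=\zeta-\zeta_0$, and define $\cF=(\cF_1,\cF_2)$ by
\begin{align*}
\cF_1(\kappa,w)&:=\frac{\kappa h_{qq}}{h_p}-\frac{2\kappa h_qh_{qp}}{h_p^2}+\frac{(1+\kappa h_q^2)h_{pp}}{h_p^3}-g\ov\rho'(h-d)-\beta,\\
\cF_2(\kappa,w)&:=\Pi\Big[\frac{1+\kappa h_q^2}{2h_p^2}+g\ov\rho(0)(h-d)-\frac{\sigma\kappa h_{qq}}{(1+\kappa h_q^2)^{3/2}}\Big]_{p=0}.
\end{align*}
The first component is the left-hand side of $\eqref{DJ}_1$ after expansion. So if $\cF(\kappa,w)=0$, then $h$ solves \eqref{DJ}--\eqref{DJside} for some $Q$.

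The geometric and binomial series show that $1/h_p$ and $(1+\kappa h_q^2)^{-3/2}$ are real-analytic functions of $(\kappa,w)\in\cO$ with values in $\cA_\infty$. By \eqref{emb}, each term of $\cF_1$ consists of one factor in $\cA_1$ and factors in $\cA_\infty$, while all factors in $\cF_2$ belong to $\cA$. Every term is even in $q$. Hence
\begin{equation}\label{an}
\cF:\cO\to\Y\ \text{ is real-analytic, and }\ \cF(\kappa,0)=0\ \text{ for all $\kappa>0$}.
\end{equation}
The linearization is
\begin{equation}\label{lin}
\p_w\cF(\kappa,0)[w]=\Big((a^3w_p)_p-g\ov\rho'w+\kappa aw_{qq},\ \Pi\big[g\ov\rho(0)w-\sigma\kappa w_{qq}-a^3w_p\big]_{p=0}\Big).
\end{equation}
It acts on the $k$-th Fourier coefficient through the operators
\[
L_tz:=(a^3z')'-g\ov\rho'z-taz,\qquad T_tz:=(g\ov\rho(0)+\sigma t)z(0)-a^3(0)z'(0)
\]
with $t=\kappa k^2$, the second being absent when $k=0$.

\medskip
\noindent{\bf A uniform estimate for the Dirichlet problem.}
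Let $V:=\{z\in W^1_2(I):z(p_0)=0\}$ and $V_0:=\{z\in V:z(0)=0\}$, where all functions are now real. On $V$ we introduce the symmetric forms
\[
D(z,\xi):=\int_I(a^3z'\xi'+g\ov\rho'z\xi)\,dp-g\ov\rho(0)z(0)\xi(0),\qquad N(z,\xi):=\sigma z(0)\xi(0)-\int_Iaz\xi\,dp.
\]
Integration by parts gives
\begin{equation}\label{Green}
\int_I\xi L_tz\,dp+\xi(0)T_tz=(tN-D)(z,\xi),\qquad z\in V\cap W^2_1(I),\ \xi\in V.
\end{equation}
Since $\|z\|_\infty^2\le|p_0|\|z'\|_2^2$ on $V$ and $\|\ov\rho'\|_1+\ov\rho(0)=\ov\rho(p_0)$, we obtain from \eqref{a0} that
\begin{equation}\label{coer}
D(z,z)\ge(1-\theta)a_0^3\|z'\|_2^2\ge\gamma\|z\|_\infty^2\quad\text{for $z\in V$},\qquad\text{where }\gamma:=\frac{(1-\theta)a_0^3}{|p_0|}>0.
\end{equation}

\begin{lemma}\label{L:Dir}
For $t\ge0$ and $f\in L_1(I)$, the equation $L_tz=f$ has a unique solution $z=:G_tf$ in $V_0\cap W^2_1(I)$. With $C$ independent of $t$, it satisfies
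\begin{equation}\label{est}
\|z\|_{W^2_1}+t\|z\|_1\le C\|f\|_1.
\end{equation}
\end{lemma}

\begin{proof}
On $V_0$ we have $N(z,z)\le0$, so $D-tN$ is coercive there by \eqref{coer}, uniformly in $t$. The Riesz representation theorem gives a unique $z\in V_0$ with $(tN-D)(z,\xi)=\int_If\xi\,dp$ for all $\xi\in V_0$. Taking $\xi=z$ we find $\|z'\|_2+\|z\|_\infty\le C\|f\|_1$. Consequently,
\[
(a^3z')'-taz=\tilde f:=f+g\ov\rho'z,\qquad\|\tilde f\|_1\le C\|f\|_1.
\]
Since $W^1_1(I)$ is an algebra containing $a^{-3}$, it follows that $z\in W^2_1(I)\subset\rC^1(\ov I)$.

If $(p_1,p_2)$ is a component of $\{z>0\}$, then $z'(p_1)\ge0\ge z'(p_2)$, and so
\[
t\int_{p_1}^{p_2}az\,dp=\big[a^3z'\big]_{p_1}^{p_2}-\int_{p_1}^{p_2}\tilde f\,dp\le\int_{p_1}^{p_2}|\tilde f|\,dp.
\]
The same argument applies to $-z$. Summing over all components yields $t\|az\|_1\le\|\tilde f\|_1$, and then $\|(a^3z')'\|_1\le2\|\tilde f\|_1$ by the equation. As $\|z'\|_{W^1_1}\le C\|a^3z'\|_{W^1_1}$, this proves \eqref{est}.
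\end{proof}

\noindent{\bf The dispersion relation.}
For $t\ge0$, Lemma~\ref{L:Dir} shows that $\varphi_t:=(H-G_tL_tH)/d$ is the unique solution in $W^2_1(I)$ to
\[
L_t\varphi_t=0,\qquad\varphi_t(p_0)=0,\qquad\varphi_t(0)=1.
\]
Because $\|L_tH\|_1\le C(1+t)$, it satisfies
\begin{equation}\label{phi}
\|\varphi_t\|_{W^2_1}+t\|\varphi_t\|_1\le C(1+t).
\end{equation}
We define the dispersion function by $m(t):=T_t\varphi_t$. By \eqref{Green},
\begin{equation}\label{orth}
(tN-D)(\varphi_t,\xi)=m(t)\xi(0),\qquad\xi\in V.
\end{equation}

\begin{lemma}\label{L:disp}
The function $m$ has exactly one positive zero $\kappa_*$. With $\varphi_*:=\varphi_{\kappa_*}$, we have
\begin{equation}\label{gap}
N(\varphi_*,\varphi_*)>0\qquad\text{and}\qquad m(t)\ge\gamma\Big(\frac t{\kappa_*}-1\Big)\quad\text{for $t\ge\kappa_*$}.
\end{equation}
\end{lemma}

\begin{proof}
If $\xi\in V_0$, then \eqref{orth} gives $(tN-D)(\varphi_t+\xi,\varphi_t+\xi)=m(t)+(tN-D)(\xi,\xi)\le m(t)$. Therefore
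\begin{equation}\label{max}
m(t)=\max\{tN(z,z)-D(z,z):z\in V,\ z(0)=1\}.
\end{equation}
In particular $m$ is convex, hence continuous on $(0,\infty)$. By \eqref{coer} we have $m(t)\le\sigma t-\gamma$, which is negative for small $t$. The function $z(p):=\max\{1+p/\delta,0\}$ satisfies $N(z,z)>0$ if $\delta>0$ is small, so $m(t)\to\infty$ as $t\to\infty$. Thus $m$ has a positive zero.

Let $\kappa_*$ be any such zero. Then $\kappa_*N(\varphi_*,\varphi_*)=D(\varphi_*,\varphi_*)\ge\gamma$, and the choice $z=\varphi_*$ in \eqref{max} gives \eqref{gap}. So no zero lies to the right of $\kappa_*$, which proves uniqueness.
\end{proof}

\begin{rem}\label{R:same}
In \cite[Remark~4.10 and Proposition~4.11]{EKLM} the critical wavelength is $2\pi/\sqrt{C_D}$, where $C_D$ is the largest $t>0$ for which $L_tz=0$, $z(p_0)=0$, $T_tz=0$ has a nontrivial solution. Such a solution must be a multiple of $\varphi_t$, so it exists if and only if $m(t)=0$. As the laminar flow is unique, $C_D=\kappa_*$. The smaller roots whose existence is left undecided there do not occur.
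\end{rem}

\noindent{\bf Kernel, range, and transversality.}
Let $w_*(q,p):=\varphi_*(p)\cos q$, and define a nonzero bounded linear functional on $\Y$ by
\[
\ell(f,\zeta):=\zeta_1+\int_If_1\varphi_*\,dp.
\]

\begin{prop}\label{P:lin}
The operator $\p_w\cF(\kappa_*,0):\X\to\Y$ has kernel $\R w_*$ and range $\ker\ell$. Moreover, $\ell(\p_{\kappa w}\cF(\kappa_*,0)[w_*])>0$.
\end{prop}

\begin{proof}
Put $t_k:=\kappa_*k^2$. The equation $\p_w\cF(\kappa_*,0)[w]=(f,\zeta)$ means that $L_{t_k}w_k=f_k$ for all $k$ and $T_{t_k}w_k=\zeta_k$ for $k\ne0$. With $c_k:=w_k(0)$, Lemma~\ref{L:Dir} turns this into
\begin{equation}\label{modes}
w_k=G_{t_k}f_k+c_k\varphi_{t_k},\qquad c_0=0,\qquad m(t_k)c_k=\zeta_k-T_{t_k}G_{t_k}f_k\quad\text{for $k\ne0$}.
\end{equation}
For $|k|=1$ we have $m(t_k)=0$. By \eqref{Green} and \eqref{orth},
\[
\int_If_1\varphi_*\,dp+T_{\kappa_*}G_{\kappa_*}f_1=(\kappa_*N-D)(G_{\kappa_*}f_1,\varphi_*)=0.
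\]
So the last equation in \eqref{modes} reads $\ell(f,\zeta)=0$ and leaves $c_1=c_{-1}$ free. For $|k|\ge2$ we have $m(t_k)\ge\gamma(k^2-1)$ by \eqref{gap}, so $c_k$ is determined uniquely. This identifies the kernel and shows that the range is contained in $\ker\ell$.

Conversely, let $(f,\zeta)\in\ker\ell$, and define $w_k$ by \eqref{modes} with $c_{\pm1}=0$. The estimate \eqref{est} gives $|T_{t_k}G_{t_k}f_k|=a^3(0)|(G_{t_k}f_k)'(0)|\le C\|f_k\|_1$, and therefore $k^2|c_k|\le C(\|f_k\|_1+|\zeta_k|)$. Using \eqref{est} and \eqref{phi}, we conclude that
\[
|w_k|_k\le C(\|f_k\|_1+k^2|c_k|)\le C(\|f_k\|_1+|\zeta_k|),\qquad k\in\Z.
\]
Multiplying by $e^{|k|}$ and summing shows that $w\in\X$. Hence the range equals $\ker\ell$.

Finally, \eqref{lin} gives $\p_{\kappa w}\cF(\kappa_*,0)[w_*]=(-a\varphi_*\cos q,\,\sigma\cos q)$. The value of $\ell$ on this pair is $N(\varphi_*,\varphi_*)/2$, which is positive by \eqref{gap}.
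\end{proof}

\noindent{\bf The proof of Theorem~\ref{MT}.}
We use the theorem of Crandall and Rabinowitz \cite[Theorem~1.7]{CR71} in its analytic form \cite[Theorem~8.3.1]{BT03}.

\begin{thm}[Crandall--Rabinowitz]\label{T:CR}
Let $\X,\Y$ be real Banach spaces, and let $\cF$ be a real-analytic map from a neighborhood of $(\kappa_*,0)\in\R\times\X$ into $\Y$ with $\cF(\kappa,0)=0$ for all $\kappa$. Assume that the kernel of $\p_w\cF(\kappa_*,0)$ is spanned by $w_*\ne0$, and that its range is closed, has codimension one, and does not contain $\p_{\kappa w}\cF(\kappa_*,0)[w_*]$. Then there are $\e>0$ and a real-analytic map $(\kappa,\chi):(-\e,\e)\to\R\times\X$ with $\kappa(0)=\kappa_*$, $\chi(0)=0$, and $\cF(\kappa(s),s(w_*+\chi(s)))=0$ for $|s|<\e$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{MT}]
By \eqref{an} and Proposition~\ref{P:lin}, Theorem~\ref{T:CR} applies. We take $\e$ so small that the curve lies in $\cO$ and $\|\chi(s)\|_\X<2/\pi$, and we set
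\[
\lambda(s):=\frac{2\pi}{\sqrt{\kappa(s)}},\qquad h=h(s):=H+s(w_*+\chi(s)).
\]
Then (i) holds, and $h(s)$ solves \eqref{DJ}--\eqref{DJside} with $\kappa=\kappa(s)$.

We check the regularity required in Lemma~\ref{L:back}. Since $\p_q$ maps $\cA_\infty$ boundedly into $\rC(\ov\Omega)$, \eqref{emb} shows that $h,h_q,h_p,h_{qq},h_{qp}$ belong to $\rC(\ov\Omega)$ and depend analytically on $s$ in this space. The equation $\cF_1=0$ reads
\[
h_{pp}=\frac{2\kappa h_qh_ph_{qp}-\kappa h_p^2h_{qq}+[g\ov\rho'(h-d)+\beta]h_p^3}{1+\kappa h_q^2}=b_0+b_1\ov\rho'+b_2\beta,
\]
with coefficients $b_j\in\rC(\ov\Omega)$ that are analytic in $s$. By \eqref{H1}, $h_{pp}$ is thus an analytic function of $s$ with values in $L_r(I;\rC(\R))$. H\"older's inequality gives
\[
|h_p(q,p)-h_p(q,\tilde p)|\le\|h_{pp}\|_{L_r(I;\rC(\R))}|p-\tilde p|^\alpha.
\]
The other second derivatives are bounded, so $s\mapsto h(s)$ is a real-analytic curve in $W^2_r(\Omega)\cap\rC^{1+\alpha}(\ov\Omega)$. In addition, $h(\cdot,p)\in\cA$ is real-analytic for every $p\in\ov I$. Lemma~\ref{L:back} now provides the curve $\mathcal C$ of strong solutions and proves (iv). Since $h(0)=H$, the flow at $s=0$ is independent of $x$, which gives (ii).

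It remains to prove (iii). We have
\[
\eta(s)(x)=s\big(\cos q+\omega(q)\big),\qquad\text{where }q=\frac{2\pi x}{\lambda(s)}\ \text{ and }\ \omega:=\chi(s)(\cdot,0).
\]
The function $\omega$ is even and $2\pi$-periodic, so $\omega'(0)=\omega'(\pi)=0$. Also $\sup|\omega''|\le\|\chi(s)\|_\X<2/\pi$. Hence
\[
|\omega'(q)|<\frac2\pi\min\{q,\pi-q\}\le\sin q\qquad\text{for $0<q<\pi$}.
\]
For $s\ne0$ the profile is therefore strictly monotone on $[0,\lambda(s)/2]$. As it is even and $\lambda(s)$-periodic, all assertions in (iii) follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMV22}
{\sc M.~Berti, A.~Maspero, and P.~Ventura}, {\em On the analyticity of the Dirichlet--Neumann operator and Stokes waves}, arXiv:2201.04675.

\bibitem{BS73}
{\sc H.~Brezis and W.~A. Strauss}, {\em Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan, 25 (1973), pp.~565--590.

\bibitem{BT03}
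{\sc B.~Buffoni and J.~Toland}, {\em Analytic Theory of Global Bifurcation}, Princeton University Press, Princeton, 2003.

\bibitem{CW16}
{\sc R.~M. Chen and S.~Walsh}, {\em Continuous dependence on the density for stratified steady water waves}, Arch. Ration. Mech. Anal., 219 (2016), pp.~741--792.

\bibitem{CE11}
{\sc A.~Constantin and J.~Escher}, {\em Analyticity of periodic traveling free surface water waves with vorticity}, Ann. of Math., 173 (2011), pp.~559--568.

\bibitem{CS04}
{\sc A.~Constantin and W.~Strauss}, {\em Exact steady periodic water waves with vorticity}, Comm. Pure Appl. Math., 57 (2004), pp.~481--527.

\bibitem{CS11}
{\sc A.~Constantin and W.~Strauss}, {\em Periodic traveling gravity water waves with discontinuous vorticity}, Arch. Ration. Mech. Anal., 202 (2011), pp.~133--175.

\bibitem{CR71}
{\sc M.~G. Crandall and P.~H. Rabinowitz}, {\em Bifurcation from simple eigenvalues}, J. Functional Analysis, 8 (1971), pp.~321--340.

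\bibitem{DS24}
{\sc A.~Danielski and A.~Shnirelman}, {\em Complex analytic structure of stationary flows of an ideal incompressible fluid}, arXiv:2405.06679.

\bibitem{DJ37}
{\sc M.-L. Dubreil-Jacotin}, {\em Sur les th\'eor\`emes d'existence relatifs aux ondes permanentes p\'eriodiques \`a deux dimensions dans les liquides h\'et\'erog\`enes}, J. Math. Pures Appl. (9), 16 (1937), pp.~43--67.

\bibitem{EKLM}
{\sc J.~Escher, P.~Knopf, C.~Lienstromberg, and B.-V. Matioc}, {\em Stratified periodic water waves with singular density gradients}, arXiv:1911.13046.

\bibitem{EMM11}
{\sc J.~Escher, A.-V. Matioc, and B.-V. Matioc}, {\em On stratified steady periodic water waves with linear density distribution and stagnation points}, J. Differential Equations, 251 (2011), pp.~2932--2949.

\bibitem{GGS19}
{\sc F.~Gancedo, R.~Granero-Belinch\'on, and S.~Scrobogna}, {\em Surface tension stabilization of the Rayleigh--Taylor instability for a fluid layer in a porous medium}, arXiv:1911.03331.

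\bibitem{HM13}
{\sc D.~Henry and B.-V. Matioc}, {\em On the existence of steady periodic capillary-gravity stratified water waves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 12 (2013), pp.~955--974.

\bibitem{Ko26}
{\sc V.~Kozlov}, {\em Global branches of Stokes waves of variable period on stratified fluids}, arXiv:2606.19018.

\bibitem{KK12}
{\sc V.~Kozlov and N.~Kuznetsov}, {\em Dispersion equation for water waves with vorticity and Stokes waves on flows with counter-currents}, arXiv:1207.5181.

\bibitem{LZ23}
{\sc X.~Liu and C.~Zeng}, {\em On the spectra of the gravity water waves linearized at monotone shear flows}, arXiv:2305.19524.

\bibitem{CM14}
{\sc C.~I. Martin and B.-V. Matioc}, {\em Steady periodic water waves with unbounded vorticity: equivalent formulations and existence results}, J. Nonlinear Sci., 24 (2014), pp.~633--659.

\bibitem{MM14}
{\sc A.-V. Matioc and B.-V. Matioc}, {\em Capillary-gravity water waves with discontinuous vorticity: existence and regularity results}, Comm. Math. Phys., 330 (2014), pp.~859--886.

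\bibitem{W06}
{\sc E.~Wahl\'en}, {\em Steady periodic capillary-gravity waves with vorticity}, SIAM J. Math. Anal., 38 (2006), pp.~921--943.

\bibitem{Wal09}
{\sc S.~Walsh}, {\em Stratified steady periodic water waves}, SIAM J. Math. Anal., 41 (2009), pp.~1054--1105.

\bibitem{Wal14}
{\sc S.~Walsh}, {\em Steady stratified periodic gravity waves with surface tension I: Local bifurcation}, Discrete Contin. Dyn. Syst., 34 (2014), pp.~3241--3285.

\end{thebibliography}
\end{document}
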